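# Products of Menger and Hurewicz spaces: $\mathfrak u<\mathfrak g$ is not enough, and the continuum can be large

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of $\mathfrak u<\mathfrak g$ with two sets of reals that are Menger in all finite powers but whose product is not Menger. This answers a question of Zdomskyy. We also show that in the Hechler model every Hurewicz set of reals is productively Hurewicz and productively Menger. Thus the Hurewicz property can be productive with arbitrarily large continuum. Finally, CH implies that some productively Hurewicz set is not productively Menger, which answers a question of Repovš and Zdomskyy.

## 1. Introduction

A Lindelöf space $X$ is *Menger* if, whenever $O^n_0\subseteq O^n_1\subseteq\cdots$ is an open cover of $X$ for each $n$, there is $g\in\omega^\omega$ such that all the sets
$$\{n:x\in O^n_{g(n)}\}\qquad(x\in X)$$
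are infinite. It is *Scheepers* if $g$ can be chosen so that all finite intersections of these sets are infinite, and *Hurewicz* if they can all be made cofinite. A set of reals is *productively* Menger (Hurewicz) if its product with every Menger (Hurewicz) set of reals has the same property. For cardinal characteristics see [3].

### Previous results

**Menger's property.** Szewczak and Tsaban [20] showed that $\mathfrak d\le\mathfrak r$ gives two Menger sets of reals with non-Menger product. Zdomskyy [23] proved that in the Miller model the Menger property is preserved by finite products of metrizable spaces. Much of his proof uses only $\mathfrak u<\mathfrak g$. He asked whether this inequality suffices, and if so, whether Filter Dichotomy, near coherence of filters (NCF), or $\mathfrak u<\mathfrak d$ suffices [23, Question 1.2]. The last option was refuted in [21]. The rest of the question was restated as [24, Question 1.6].

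**Hurewicz's property.** Under CH or Martin's Axiom there are two Hurewicz sets with non-Menger product [12, 18]. In the Laver model the Hurewicz property is productive [24], and Repovš and Zdomskyy [17] proved that there every Hurewicz set is even productively Menger. To my knowledge the Laver model, where $\mathfrak c=\aleph_2$, was the only model known to satisfy either statement.

If $\mathfrak b=\mathfrak d$, productively Menger sets are productively Hurewicz [20, Theorem 4.8]; see [13] for recent extensions. Repovš and Zdomskyy [17] showed that the converse can fail under CH, and asked whether CH implies its failure.

### New results

**Theorem A.** It is consistent that $\mathfrak u<\mathfrak g$ and there are $X,Y\subseteq2^\omega$ such that all finite powers of $X$ and of $Y$ are Menger, but $X\times Y$ is not Menger.

Since $\mathfrak u<\mathfrak g$ implies Filter Dichotomy and NCF [5], this answers the rest of Zdomskyy's question negatively. Together with [23], it shows that productivity of the Menger property is independent of ZFC $+\ \mathfrak u<\mathfrak g$.

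**Theorem B.** Let $\kappa$ be a regular cardinal with $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. After the finite support iteration of Hechler forcing of length $\kappa$, we have $\mathfrak b=\mathfrak c=\kappa$ and the following. If $X$ is Hurewicz, $Y$ is Hurewicz (Scheepers, Menger), and $X\times Y$ is Lindelöf, then $X\times Y$ is Hurewicz (Scheepers, Menger).

By [20, Theorem 4.8], the Hurewicz, productively Hurewicz and productively Menger sets of reals therefore coincide in these models.

**Theorem C.** CH implies that there is a productively Hurewicz set of reals that is not productively Menger.

The proof of Theorem A has two parts. Section 2 derives the two sets from the existence of enough bounded eventually different reals. Section 3 builds a model of $\mathfrak u<\mathfrak g$ with such reals. Theorems B and C are proved in Sections 4 and 5.

Throughout, $n=\{0,\dots,n-1\}$, "almost all" means all but finitely many, and smaller forcing conditions are stronger.

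## 2. Non-productivity from eventually different reals

Consider the following statement.

**(ED)** There is $f\in\omega^\omega$ such that for every $\mathcal Y\subseteq\omega^\omega$ of size less than $\mathfrak c$, some $e\in\prod_i f(i)$ differs from each $y\in\mathcal Y$ at almost all coordinates.

**Theorem 2.1.** Assume (ED), and that $\mathfrak d=\mathfrak c$ is regular. Then there are $X,Y\subseteq 2^\omega$, each Menger in all finite powers, such that $X\times Y$ is not Menger.

We follow the classical constructions of Sierpiński sets [12, 18], replacing measure by a combinatorial notion of smallness.

Fix $f\ge2$ as in (ED). We define finite groups $G_k$ and numbers $w_0(k)>\dots>w_k(k)$ by recursion on $k$. Put $\tau_k=\prod_{i<k}|G_i|$ and $w_k(k)=1$. For $j=k-1,\dots,0$, choose $J_{k,j}\subseteq\omega$ disjoint from all sets chosen earlier, with
$$|J_{k,j}|=\tau_k\,w_{j+1}(k),\qquad\text{and put}\qquad w_j(k)=\prod_{i\in J_{k,j}}f(i).$$
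Let $G_k$ be the cyclic group of order $w_0(k)+1$. The group $Z=\prod_kG_k$ is homeomorphic to $2^\omega$. A *node* is a finite initial segment of an element of $Z$.

A *predictor* $\pi$ assigns to each node $s$ a set $\pi(s)\subseteq G_{|s|}$ so that, for every $j$, we have $|\pi(s)|\le w_j(|s|)$ for all sufficiently long $s$. A subset of $Z$ is *null* if it is contained in
$$N(\pi)=\{x: x(k)\in\pi(x{\restriction}k)\text{ for infinitely many }k\}$$
for some predictor $\pi$. Countable sets are null, and the maps $x\mapsto z-x$ preserve null sets.

A subset of $Z$ is *large* if it contains all branches of a tree $T$ with a stem $s$ such that, for some $j<|s|$, every $t\supseteq s$ in $T$ has more than $w_j(|t|)$ immediate successors. The set $Z$ is large.

**Lemma 2.2.** A large set is not covered by fewer than $\mathfrak c$ null sets.

*Proof.* Let $T,s,j$ be as above. For $t\supseteq s$ in $T$ of length $k$, fix an injection $\iota_t$ from $\prod_{i\in J_{k,j}}f(i)$ into $\{v:t^\frown v\in T\}$. Given a predictor $\pi$, for almost all $k$ the set
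$$\{\sigma:\iota_t(\sigma)\in\pi(t)\text{ for some }t\in T\text{ of length }k\}$$
has at most $\tau_kw_{j+1}(k)=|J_{k,j}|$ elements. So there is $y_\pi\in\omega^\omega$ that, for almost all $k$, agrees with each of these $\sigma$ at some point of $J_{k,j}$.

Given fewer than $\mathfrak c$ predictors, take $e$ as in (ED) for the functions $y_\pi$. The branch through $s$ defined by $x(k)=\iota_{x\restriction k}(e{\restriction}J_{k,j})$ lies in none of the sets $N(\pi)$. ∎

For $F\subseteq Z^n\times Z$, let $\partial F=\{u\in Z^n:\text{the section }F_u\text{ is large}\}$.

**Lemma 2.3.** If $F$ is $F_\sigma$, then so is $\partial F$. Moreover, for each compact $C\subseteq Z^n\setminus\partial F$ there is a $\sigma$-compact $S\subseteq(C\times Z)\setminus F$ such that $Z\setminus S_u$ is null for all $u\in C$.

*Proof.* For closed $D\subseteq Z^n\times Z$ and $j<a<b$, let $P(D,j,a,b)$ be the set of those $u$ for which there is a finite tree with a stem of length $a$ such that:

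- each node of length $k\in[a,b)$ has more than $w_j(k)$ immediate successors;
- the maximal nodes have length $b$ and extend to elements of $D_u$.

These sets are closed and decrease with $b$. By König's lemma, $\partial D=\bigcup_{j<a}\bigcap_bP(D,j,a,b)$, which is $F_\sigma$.

Write $F$ as an increasing union of closed sets $F^j$, and let $C$ be a compact set disjoint from every $\partial F^j$. By compactness choose $0<a_0<a_1<\cdots$ with $C\cap P(F^j,j,a_j,a_{j+1})=\emptyset$.

Fix $j$ and $u\in C$. Mark the nodes of length $a_{j+1}$ that extend to elements of $F^j_u$. Working downwards, mark a node of length $k\in[a_j,a_{j+1})$ if it has more than $w_j(k)$ marked immediate successors. No node of length $a_j$ gets marked. For $|t|\in[a_j,a_{j+1})$, put $\pi_u(t)=\{v:t^\frown v\text{ is marked}\}$ if $t$ is unmarked, and $\pi_u(t)=\emptyset$ otherwise. Then $|\pi_u(t)|\le w_j(|t|)$, and every $x\in F^j_u$ has $x(k)\in\pi_u(x{\restriction}k)$ for some $k\in[a_j,a_{j+1})$.

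Since $F^j$ is compact, the same finite assignment has this property for all $u'$ near $u$. Using a finite clopen partition of $C$ for each $j$, we may therefore assume that each map $u\mapsto\pi_u(t)$ is locally constant. Put $\pi_u(t)=\emptyset$ for $|t|<a_0$. Then $\pi_u$ is a predictor, $F_u\subseteq N(\pi_u)$, and
$$S=\{(u,x)\in C\times Z:x\notin N(\pi_u)\}$$
is $\sigma$-compact.

Applying this to singletons $C$ and using Lemma 2.2 gives $\partial F=\bigcup_j\partial F^j$. Both assertions follow. ∎

We extend these notions to powers by recursion. A subset of the one-point space $Z^0$ is *large*, and *full*, if it is nonempty. An $F_\sigma$ set $F\subseteq Z^{n+1}$ is *large* if $\partial F$ is large. A set $S\subseteq Z^{n+1}$ is *full* if $\{u:Z\setminus S_u\text{ is null}\}$ is full. By Lemma 2.3 and induction on $n$:

(∗) Every $F_\sigma$ subset of $Z^n$ that is not large is disjoint from a full $\sigma$-compact set.

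*Proof of Theorem 2.1.* Let $Q\subseteq Z$ be countable and dense. List $Z\setminus Q$ as $(z_\alpha)_{\alpha<\mathfrak c}$, and list the $F_\sigma$ subsets of all $Z^n$, $n\geq1$, as $(F_\alpha)_{\alpha<\mathfrak c}$.

We build $X,Y\subseteq Z$ in $\mathfrak c$ stages, each with finitely many steps. At each step of stage $\alpha$, take an elementary submodel $M$ of a fixed large $H(\chi)$, with $|M|<\mathfrak c$. We require that $M$ include all earlier models and contain $F_\alpha$, $z_\alpha$, the fixed parameters, and all points chosen so far. A point is *generic* at this step if it lies in no null set belonging to $M$. By Lemma 2.2, every large subset of $Z$ contains a generic point.

Stage $\alpha$ goes as follows.

1. If $F_\alpha\subseteq Z^n$ is large, use $n$ steps to put into $X$ generic points $x_1,\dots,x_n$ with $(x_1,\dots,x_i)\in\partial^{\,n-i}F_\alpha$ for all $i$. Use $n$ more steps to do the same for $Y$.
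2. In a last step, choose a generic $x$. Put $x$ into $X$ and $z_\alpha-x$, which is also generic, into $Y$.

If $x\in X$ and $y\in Y$ were chosen at different steps, then $x+y\notin Q$ by genericity of the later point. Hence $X+Y=Z\setminus Q$. This space is homeomorphic to $\omega^\omega$, so $X\times Y$ is not Menger.

*Claim.* If $F\subseteq Z^n\setminus X^n$ is $F_\sigma$, then $X^n$ is covered by fewer than $\mathfrak c$ compact sets disjoint from $F$.

We use induction on $n$, the case $n=0$ being trivial. Each set $F'$ obtained from $F$ by permuting coordinates misses $X^n$, so it is not large. By (∗), from some step on the models contain, for each such $F'$, a full $\sigma$-compact set $S'$ disjoint from $F'$. Let $X_0$ be the set of points of $X$ chosen before that step.

If $x_1,\dots,x_n\in X\setminus X_0$ are distinct and listed in the order of their choice, then $(x_1,\dots,x_n)\in S'$. This follows by applying genericity and the definition of fullness one coordinate at a time. So all injective tuples from $X\setminus X_0$ lie in one $\sigma$-compact set disjoint from $F$.

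The other tuples have two equal coordinates or a coordinate in $X_0$. They form fewer than $\mathfrak c$ copies of $X^{n-1}$, each inside a closed copy of $Z^{n-1}$. The induction hypothesis and the regularity of $\mathfrak c$ prove the claim.

Now let $(O^m_k)_k$, for $m\in\omega$, be increasing covers of $X^n$ by open subsets of $Z^n$. By the claim, $X^n$ is covered by fewer than $\mathfrak d$ compact sets $K\subseteq\bigcap_m\bigcup_kO^m_k$. For each of them choose $g_K$ with $K\subseteq O^m_{g_K(m)}$ for all $m$. A function $g$ that exceeds each $g_K$ infinitely often witnesses the Menger property. The same argument applies to $Y^n$. ∎

## 3. A model of $\mathfrak u<\mathfrak g$ and (ED)

We iterate Miller forcing together with a forcing $\mathbb E$ that adds a bounded eventually different real. The difficulty is to preserve an ultrafilter. Forcings like $\mathbb E$ preserve selective ultrafilters (compare [14]), but cannot be expected to preserve all P-points [22], and Miller forcing destroys selectivity. We isolate a Ramsey property of ultrafilters that survives the whole iteration. It is modelled on the partition theorems for products of finite sets in [10, 19].

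Let $V\models\mathrm{CH}$, and fix a selective ultrafilter $U\in V$. In extensions, $U$ still denotes this ground model set. All extensions in this section are proper, so every countable subset of $U$ has a pseudo-intersection in $U$.

### 3.1. The property to be preserved

Let $\exp_0(x)=x$ and $\exp_{d+1}(x)=2^{\exp_d(x)}$. Define
$$t_l=\prod_{k<l}N_k,\qquad N_l=\exp_{l+1}(t_l),\qquad \theta_l=2^{t_l}.$$
Note that $t_l>l$, $t_{l+1}\ge N_l$ and $N_{l+1}\ge2N_l$.

Let $L\in V$ be a subset of $\omega$. A *frame* on $L$ is a pair $(m,n)\in V$ of sequences indexed by $L$ such that $1\le m_l\le n_l\le N_l$ and, for every $d$,
$$n_l\ge m_l\exp_d(t_l)\quad\text{for almost all }l\in L.$$
When a frame is fixed, the index $l$ ranges over $L$.

**R($L$):** For every frame $(m,n)$ on $L$ and all continuous $c_i:\prod_ln_l\to2$ ($i\in\omega$), there are $A\in U$ and $H_l\subseteq n_l$ with $|H_l|\ge m_l$ such that the functions $c_i$, $i\in A$, agree with each other on $\prod_lH_l$.

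For $j\le k$ let $\langle k,j\rangle=k(k+1)/2+j$. For $E\subseteq\omega$ let $L_E=\{\langle k,j\rangle:j\le k,\ j\in E\}$.

Call an extension of $V$ *good* if it satisfies R($L_E$) for every coinfinite $E\in V$. Taking $E=\emptyset$ shows that in a good extension $U$ generates an ultrafilter, and hence a P-point.

### 3.2. A sufficient condition for R($L$)

We use the following fact repeatedly.

**(F)** Let $\emptyset\neq H_l\subseteq N_l$, let $c:\prod_lH_l\to2$ be continuous, and let $j\in\omega$. We can shrink each $H_l$ with $l\ge j$ by a factor of at most $\theta_l$ so that, on the resulting product, $c$ depends only on the coordinates below $j$.

To see this, work downwards from the last coordinate $l$ on which $c$ depends. Each $v\in H_l$ induces one of at most $\theta_l$ functions of the earlier coordinates. Keep a largest set of values $v$ inducing the same function.

Let $\mathcal H$ be the compact space of all families $r\subseteq[\omega]^{<\omega}$ closed under subsets. Write $r|i=r\cap\mathcal P(i)$. A set $B$ *solves* $r$ if $[B]^{<\omega}\subseteq r$, and $r$ is *solvable* if some $B\in U$ solves it.

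A set $\mathcal A\subseteq\mathcal H$ is a *gluing class* if:

- **(G1)** Whenever $r\in\mathcal A$, $r_1,\dots,r_k\in\mathcal H$ and $r\subseteq r_1\cup\dots\cup r_k$, some $r_e$ is in $\mathcal A$. In particular, $\mathcal A$ is closed upwards.
- **(G2)** Whenever $r_j\in\mathcal A$ for all $j\ge j_0$, there are $A\in U$ and $j_0<j_1<j_2<\cdots$ with $A\cap[j_k,j_{k+1})\in r_{j_k}$ for all $k$.

Fix a frame $(m,n)$ on $L$. Put
$$K_l=(l+1)\theta_l,\qquad n'_l=\Big\lfloor n_l\big/\theta_l^{\,l+2^{K_l+1}}\Big\rfloor .$$
The divisor is bounded by a fixed iterated exponential of $t_l$. So we can fix $j_*$ with $n'_l\ge m_l\theta_l$ for all $l\ge j_*$.

Let $c=(c_i)$ be a sequence of functions $\prod_l n_l\to2$, where $c_i$ depends only on the coordinates $\le i$. Let $H=(H_l)$ with $H_l\subseteq n_l$, let $j\ge j_*$, and let $u:\prod_{l<j}n_l\to2$. Define $r(c,H,j,u)\in\mathcal H$ to consist of the finite sets $a$ for which there are $H'_l\subseteq H_l$ ($l\ge j$) with $|H'_l|\ge m_l$ and
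$$c_i(x)=u(x{\restriction}j)\qquad\text{for all }i\in a\text{ and }x\in\prod_{l<j}n_l\times\prod_{l\ge j}H'_l .$$
If $|H_l|\ge n'_l$ for all $l\ge j$, we call $\bigcup_ur(c,H,j,u)$ a *test family* on $L$. Test families have three properties.

**(T1)** Every test family contains all singletons. This follows from (F).

**(T2)** If R($L$) holds, every test family on $L$ is solvable. Indeed, identify $n'_l$ with a subset of $H_l$ for $l\ge j$. Apply R($L$) to the frame equal to $(n_l,n_l)$ for $l<j$ and to $(m_l\theta_l,n'_l)$ for $l\ge j$. Then apply (F) to the common restriction of the $c_i$, $i\in A$.

**(T3)** For a fixed frame and fixed $j$, the test families form a compact subset of $\mathcal H$ with a code in $V$ that does not depend on the extension. Indeed, $(c,H)$ ranges over a product of finite sets, and whether a set $a\subseteq i$ belongs to the test family depends only on $c_0,\dots,c_{i-1}$ and the $H_l$ with $l<i$.

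**Lemma 3.1.** If some gluing class $\mathcal A$ contains all test families on $L$, then R($L$) holds.

*Proof.* Fix a frame and continuous functions $c_i$. We never shrink the coordinates below $j_*$.

*Step 1: early dependence.* For $i=j_*,j_*+1,\dots$ in turn, apply (F) to $c_i$ with $j=i+1$. Coordinate $l$ is shrunk at most $l$ times. We get $H^0$ with $|H^0_l|\ge n_l/\theta_l^{\,l}$ such that, on $\prod H^0_l$, each $c_i$ with $i\ge j_*$ depends only on the coordinates $\le i$. By changing these functions outside $\prod H_l^0$, and replacing the first $j_*$ functions by constants, we may assume that every $c_i$ depends only on the coordinates $\le i$. We now omit $c$ from the notation.

*Step 2: stabilization.* List all pairs $(j,u)$, where $j\ge j_*$ and $u:\prod_{l<j}n_l\to2$, as $(p_k,u_k)_{k\in\omega}$ with $p_k$ nondecreasing. Then $p_k\le l$ implies $k<K_l$.

Given $H^k$, ask whether there is $H$, coordinatewise contained in $H^k$ and equal to it below $p_k$, such that
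$$|H_l|\ge|H^k_l|\,\theta_l^{-2^{K_l-k}}\quad(l\ge p_k)\qquad\text{and}\qquad r(H,p_k,u_k)\notin\mathcal A .$$
If so, let $H^{k+1}$ be such an $H$. Otherwise let $H^{k+1}=H^k$. Each coordinate changes finitely often. The limit $H^*$ satisfies $|H^*_l|\ge n'_l$, because $\sum_{k<K_l}2^{K_l-k}<2^{K_l+1}$.

Call $(j,u)$ *accepted* if $r(H^*,j,u)\in\mathcal A$. We claim:

(∗∗) If $(j,u)$ is accepted, $D_l\subseteq H^*_l$ and $|D_l|\ge|H^*_l|/\theta_l$ for all $l$, then $r(D,j,u)\in\mathcal A$.

Let $(j,u)=(p_k,u_k)$. Since $r(H^*,j,u)\subseteq r(H^{k+1},j,u)$, the answer at step $k$ was negative. For $l\ge j$, passing from $H^k_l$ to $D_l$ loses a factor of at most $\theta_l$ to the power
$$1+\sum_{k<k'<K_l}2^{K_l-k'}\le2^{K_l-k}.$$
As $r(D,j,u)$ does not depend on the $D_l$ with $l<j$, the negative answer gives (∗∗).

*Step 3: coherence.* By (G1) and the hypothesis on test families, for every $j\ge j_*$ some pair $(j,u)$ is accepted.

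Suppose $(j+1,u)$ is accepted. If $j\in L$, the pigeonhole principle gives $u'$ and $D_j\subseteq H^*_j$ with $|D_j|\ge|H^*_j|/\theta_j\ge m_j$ such that $u(s^\frown v)=u'(s)$ for all $s$ and all $v\in D_j$. If $j\notin L$, let $u'=u$. In both cases $r(H^*,j+1,u)\subseteq r(H^*,j,u')$, so $(j,u')$ is accepted.

König's lemma now gives accepted pairs $(j,v_j)$ for all $j\ge j_*$, and a sequence $D$ as in (∗∗) with $D_l=n_l$ for $l<j_*$, such that
$$v_j(x{\restriction}j)=v_{j_*}(x{\restriction}j_*)\qquad\text{for all }j\ge j_*\text{ and }x\in\prod_lD_l .$$

*Step 4: gluing.* By (∗∗) and (G2) there are $A\in U$ and $j_*=j_0<j_1<\cdots$ with $A\cap[j_k,j_{k+1})\in r(D,j_k,v_{j_k})$. For $l\in[j_k,j_{k+1})$, let $H_l\subseteq D_l$ be the $l$-th set of a fixed witness for this membership. Put $H_l=n_l$ for $l<j_*$.

Let $x\in\prod H_l$ and $i\in A\cap[j_k,j_{k+1})$. Since $c_i$ ignores the coordinates $\ge j_{k+1}$,
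$$c_i(x)=v_{j_k}(x{\restriction}j_k)=v_{j_*}(x{\restriction}j_*).$$
So $A\setminus j_*$ and $H$ are as required. ∎

**Lemma 3.2.** $V$ is good.

*Proof.* Let $B(r)=\{i:\{i\}\in r\}$ and $\mathcal A=\{r:B(r)\in U\}$. This class satisfies (G1), and contains all test families by (T1). Given $r_j\in\mathcal A$ for $j\ge j_0$, selectivity gives $A=\{a_0<a_1<\cdots\}\in U$ with $a_0\in B(r_{j_0})\setminus j_0$ and $a_{k+1}\in B(r_{a_k+1})$. Taking $j_{k+1}=a_k+1$ proves (G2). Apply Lemma 3.1. ∎

### 3.3. Miller steps and limit steps

Both steps use the following device. Suppose we force over a good model $W$. Suppose that in $W$ we have a relation "$p$ *suggests* $r$ for $\dot r$", between conditions, elements of $\mathcal H$, and names for elements of $\mathcal H$, such that:

- **(S1)** Every $p$ suggests something for every $\dot r$, and $p$ suggests whatever a stronger condition suggests.
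- **(S2)** If $p$ suggests $r$ for $\dot r$, then for every $i$ some extension of $p$ forces $\dot r|i=r|i$.
- **(S3)** If $p$ suggests $r$ for $\dot r$ and forces $\dot r\subseteq\dot r_1\cup\dots\cup\dot r_k$, then $p$ suggests families $r_e$ for the $\dot r_e$ with $r\subseteq r_1\cup\dots\cup r_k$.

In $W[G]$ define the *derived class*
$$\{\dot r^G:\text{every }p\in G\text{ suggests a solvable family for }\dot r\}.$$

If $B$ solves $r_1\cup\dots\cup r_k$, then some $r_e$ contains $B\cap i$ for infinitely many $i$, so $B$ solves $r_e$. By (S1), (S3) and the directedness of $G$, it follows that the defining condition does not depend on the choice of name, and that the derived class satisfies (G1).

The derived class also contains every test family on $L_E$, for coinfinite $E\in V$. Indeed, suppose $p$ forces $\dot r$ into one of the compact sets in (T3). By (S2), whatever $p$ suggests for $\dot r$ lies in that compact set, and so is solvable by (T2) in $W$.

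By Lemma 3.1, goodness of $W[G]$ thus reduces to (G2).

We use Miller trees of increasing sequences. We write $p_s$ for the set of nodes of $p$ comparable with $s$.

**Lemma 3.3.** A Miller extension of a good model is good.

*Proof.* Say that $p$ suggests $r$ for $\dot r$ if there are a splitting node $s$ of $p$, distinct immediate successors $s^\frown v_i\in p$, and conditions $p_i\le p_{s^\frown v_i}$ forcing $\dot r|i=r|i$, for $i\in\omega$. Property (S2) is clear. For (S1) and (S3), let the $i$-th condition decide the relevant names restricted to $i$, and pass to a convergent subsequence.

Suppose $p$ forces that $\dot r_j$ is in the derived class for all $j\ge j_0$. Then every extension of $p$ suggests a solvable family for each such $\dot r_j$.

We use the P-point game. In each round Player I plays a set in the ultrafilter, and Player II picks a finite subset of it. Player II wins if the union of her moves is in the ultrafilter. For a P-point, Player I has no winning strategy [1, Section 4.4].

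Consider the following strategy for Player I. He keeps a finite list of nodes. Each listed node $s$ comes with a number $j(s)$, conditions $p^s_i$ witnessing at $s$ that a family $r^s$ is suggested for $\dot r_{j(s)}$, and a set $B^s\in U$ solving $r^s$. He starts with one node, obtained from $p$ and $j_0$.

In each round he plays the intersection of the listed sets $B^s$. After the reply he chooses $j$ greater than all numbers played by Player II and all values $j(s)$ so far. For each listed $s$, he adds a *child* $s'$ with $j(s')=j$, obtained from a solvable family that $p^s_j$ suggests for $\dot r_j$.

Take a play against this strategy that Player II wins, and let $A\in U$ be contained in the union of her moves. Then $A\setminus j(s)\subseteq B^s$ for every listed $s$.

Every listed node has infinitely many children, passing through distinct immediate successors. So the initial segments of listed nodes form a Miller tree $q\le p$. Also $q_{s'}\le p^s_{j(s')}$ whenever $s'$ is a child of $s$.

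The generic branch of $q$ passes through a chain $s_0,s_1,\dots$, where $s_0$ is the initial node and $s_{k+1}$ is a child of $s_k$. With $j_k=j(s_k)$ we get
$$A\cap[j_k,j_{k+1})\in r^{s_k}|j_{k+1}=\dot r_{j_k}^G|j_{k+1}.$$
This proves (G2). ∎

The next proof follows the pattern of the Blass–Shelah theorem on preserving P-points [6]. We use the properness iteration lemma [11, Lemma 31.17]: if $M$ is a suitable countable elementary submodel, $\alpha<\beta$ are in $M$, and $q$ is $(M,\mathbb P_\alpha)$-generic and forces "$\dot p\in\mathbb P_\beta\cap M$ and $\dot p{\restriction}\alpha\in G_\alpha$", then some $(M,\mathbb P_\beta)$-generic $q'$ with $q'{\restriction}\alpha=q$ forces $\dot p\in G_\beta$.

**Lemma 3.4.** Let $\mathbb P_\delta$ be a countable support iteration of proper forcings of limit length. If every $\mathbb P_\alpha$, $\alpha<\delta$, forces that the extension is good, then so does $\mathbb P_\delta$.

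*Proof.* If $\delta$ has uncountable cofinality, no new reals appear at stage $\delta$ and we are done. So let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$.

For the quotient $\mathbb P_\delta/G_{\alpha_k}$ over $V[G_{\alpha_k}]$, define "suggests" by the conclusion of (S2). Then (S1) and (S3) hold by compactness of $\mathcal H$. Let $\mathcal A_k$ be the derived class, and let $\mathcal A$ consist of the families belonging to infinitely many $\mathcal A_k$. Then $\mathcal A$ satisfies (G1) and contains the required test families. It remains to prove (G2).

We need a fact about good models.

(P) For any sets $B^i\in U$, there is $B\in U$ with $B\setminus i\subseteq B^i$ for infinitely many $i$.

To see this, take a pseudo-intersection $B'\in U$ and $h_0<h_1<\cdots$ with $B'\setminus h_{k+1}\subseteq B^{h_k}$. Delete from $B'$ either all even or all odd intervals $[h_k,h_{k+1})$, so that what remains contains a set $B\in U$.

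Now let $p$ force $\dot r_j\in\dot{\mathcal A}$ for all $j\ge j_0$. A *promise* is a tuple $(p',j,B,e)$, with $p'\le p$, $j\geq j_0$ and $B\in U$, such that $p'{\restriction}\alpha_e$ forces the statement:

> In $\mathbb P_\delta/G_{\alpha_e}$, the condition $p'$ suggests for $\dot r_j$ a family solved by $B$.

For fixed $j\ge j_0$ and $k$, the conditions occurring in promises $(p',j,B,e)$ with $e>k$ are dense below $p$. Indeed, first force $\dot r_j\in\dot{\mathcal A}_e$ for a specific $e>k$. Then strengthen only the part below $\alpha_e$ to decide $B$; this does not change what the condition suggests in the quotient. These conditions are therefore also dense below $p$ in every quotient.

Let $M$ be a countable elementary submodel containing all these objects. Choose a promise $(p_0,i_0,B_0,e_0)\in M$ with $i_0=j_0$. Choose $A\in U$ with $A\subseteq B_0$ and $A\subseteq^*B$ for all $B\in U\cap M$.

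We construct $(M,\mathbb P_{\alpha_k})$-generic conditions $q_k$ with $q_{k+1}{\restriction}\alpha_k=q_k$, and $\mathbb P_{\alpha_k}$-names for promises $(p_k,i_k,B_k,e_k)\in M$ with $p_k$ decreasing, such that $q_k$ forces
$$p_k{\restriction}\alpha_k\in G_{\alpha_k},\qquad e_k\ge k,\qquad A\setminus i_k\subseteq B_k .$$
The condition $q_0$ is trivial. To define the next promise, work in $V[G_{\alpha_k}]$ with $q_k\in G_{\alpha_k}$. If $e_k>k$, keep the current promise.

If $e_k=k$, then $p_k$ suggests for $\dot r_{i_k}$ a family $r$ solved by $B_k$. For each $i>i_k$ choose a promise $(p^i,i,B^i,e^i)$ with $e^i>k$ such that $p^i\le p_k$ lies in the quotient and forces there that $\dot r_{i_k}|i=r|i$. We make these choices in $M[G_{\alpha_k}]$. By (P) and elementarity, there is $B\in U\cap M[G_{\alpha_k}]=U\cap M$ with $B\setminus i\subseteq B^i$ for infinitely many $i$. As $A\subseteq^*B$, some $i>i_k$ has $A\setminus i\subseteq B^i$. Take the $i$-th promise, which belongs to $M$, as the next one. Then, in the quotient,
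$$p_{k+1}\Vdash A\cap[i_k,i_{k+1})\in\dot r_{i_k}.\tag{1}$$

In either case, the iteration lemma applied to the name for $p_{k+1}{\restriction}\alpha_{k+1}$ gives $q_{k+1}$.

The condition $\bigcup_kq_k$ forces $p_k{\restriction}\alpha_h\in G_{\alpha_h}$ for all $k$ and $h$, and hence forces every $p_k$ into $G_\delta$. The case $e_k=k$ occurs infinitely often. By (1), the set $A$ and the distinct values of $i_k$ witness (G2). ∎

### 3.4. Adding an eventually different real

The following forcing is a variant of $\mathbf{PT}_{f,g}$ from [1, Section 7.3].

Let $f(k)=N_{\langle k,k\rangle}$. The *norm* of $D\subseteq f(k)$ is the number of $j\le k$ with $N_{\langle k,j\rangle}\le|D|$. Keeping at least half of a set lowers its norm by at most one. The norm of a node in a tree is the norm of its set of immediate successors.

The conditions of $\mathbb E$ are the nonempty trees $T\subseteq\bigcup_k\prod_{i<k}f(i)$ without maximal nodes in which the least norm on level $k$ tends to infinity with $k$. The order is inclusion.

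Given $y\in\omega^\omega$, we can delete the value $y(k)$ at all sufficiently high levels $k$ of a condition. So the generic branch belongs to $\prod f$ and is eventually different from all ground model functions.

Say that $T$ *reads* a name if, for some $b$, each $T_s$ with $s\in T$ of length $b$ decides it.

**Lemma 3.5.** $\mathbb E$ is proper. For countably many names for ordinals, the conditions reading all of them are dense.

*Proof.* Let $\tau$ be a name for an ordinal, let $h\ge1$, and suppose all nodes of $T$ of length $\ge a$ have norm $>h$. Call such a node $s$ *favorable* if some $S\le T_s$ reads $\tau$ and has norm $\ge h$ at all its nodes $t\supseteq s$.

If the set of favorable immediate successors of $s$ has norm $\ge h$, then $s$ is favorable, by taking a finite union of witnesses. Hence at least half of the immediate successors of an unfavorable node are unfavorable. An unfavorable node would therefore be the stem of a condition below $T$ in which all later nodes are unfavorable. Extend that condition to decide $\tau$. Sufficiently long nodes of the extension are favorable, a contradiction.

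So all nodes on level $a$ are favorable. Thus some $T'\le T$ reads $\tau$, has the same level $a$ as $T$, and has norms $\ge h$ from level $a$ on. Repeating this with increasing $h$ and $a$ gives a fusion sequence whose intersection reads any given countable list of names. If the list consists of the names in a countable elementary submodel containing $T$, and each step is done inside the model, the intersection is generic for that model. ∎

**Lemma 3.6.** An $\mathbb E$-extension of a good model is good.

*Proof.* Let $E\in V$ be coinfinite, let $(m,n)$ be a frame on $L_E$, and let $\dot c_i$ be names for continuous functions $\prod_{l\in L_E}n_l\to2$. Each such function has a finite code. By Lemma 3.5 it suffices to work below a condition $T$ that reads all the $\dot c_i$. For a branch $x$ of $T$, let $c^x_i$ be the function read along $x$.

In $V$, choose an infinite $E'\subseteq\omega\setminus(E\cup\{0\})$ with $E\cup E'$ coinfinite. Extend the frame to $L_{E\cup E'}$ by putting $(m_l,n_l)=(t_l,N_l)$ for $l\in L_{E'}$.

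Let $j(k)$ be the largest $j\in E'$, $j\le k$, such that every node on level $k$ of $T$ has at least $N_{\langle k,j\rangle}$ immediate successors. It is defined for almost all $k$ and tends to infinity. Define a continuous map
$$\varphi:\prod_{l\in L_{E'}}N_l\to[T]$$
as follows. At level $k$, the branch $\varphi(y)$ takes the successor with index $y(\langle k,j(k)\rangle)$, or the first successor if $j(k)$ is undefined.

Apply R($L_{E\cup E'}$) to the continuous functions $(y,z)\mapsto c_i^{\varphi(y)}(z)$, obtaining $A$ and $(H_l)$. Let $T'$ be the tree of the compact set $\varphi[\prod_{l\in L_{E'}}H_l]$. When $j(k)$ is defined, each node on level $k$ of $T'$ has at least $t_{\langle k,j(k)\rangle}\ge N_{\langle k,j(k)-1\rangle}$ immediate successors. So $T'$ is a condition below $T$. It forces that the $\dot c_i$, $i\in A$, agree on $\prod_{l\in L_E}H_l$. ∎

### 3.5. Proof of Theorem A

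Over $V$, take the countable support iteration of length $\omega_2$ that uses Miller forcing at stages of cofinality $\omega_1$ and $\mathbb E$ at all other stages. The iterands are proper and of size continuum. By the standard facts on such iterations [1], the iteration is proper and $\aleph_2$-cc, and it forces $\mathfrak c=\aleph_2$. Moreover, any $\aleph_1$ reals of the final model lie in an intermediate model.

By Lemmas 3.2–3.6, the final model is good. Hence $U$ generates an ultrafilter, and $\mathfrak u=\aleph_1$. The $\mathbb E$-generic reals give (ED), and the Miller reals give $\mathfrak d=\aleph_2$.

That $\mathfrak g=\aleph_2$ follows by Blass's argument [4], which we recall. Given $\aleph_1$ groupwise dense families, the usual closing-off argument yields $\alpha$ of cofinality $\omega_1$ such that their traces on $V[G_\alpha]$ belong to $V[G_\alpha]$ and are groupwise dense there. Work in $V[G_\alpha]$. Let $\mathcal G$ be one of these traces, and let $p$ be a Miller tree.

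Choose $b_0<b_1<\cdots$ so that the stem of $p$ has entries below $b_0$, and every splitting node with entries below $b_k$ has a proper splitting extension whose new entries lie in $[b_k,b_{k+1})$. Some union $B$ of infinitely many of these intervals is in $\mathcal G$. Start at the stem and use only the extensions belonging to the intervals of $B$. This gives a Miller tree below $p$ forcing the range of the generic real to be almost contained in $B$.

So the range of the Miller real added at stage $\alpha$ lies in all the given families, and $\mathfrak g=\aleph_2$. Theorem 2.1 now gives the sets $X$ and $Y$. ∎

## 4. The Hechler model

As in [2], a Hechler condition is a pair $(s,f)$, where $s\in\omega^{<\omega}$ is strictly increasing and $f\in\omega^\omega$. It says that the generic real $d$ extends $s$ and that $d(i)\ge f(i)$ for all $i\ge|s|$.

We prove a preservation theorem for ideals, inspired by the preservation of $\omega$-hitting families [7]. It shows that the points of a Hurewicz set are approximated by compact subsets from an intermediate model. Such approximations were obtained for the Laver model in [17]. For a related use of finite support iterations, see [15].

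### 4.1. Controlling ideals

Ideals are on $\omega$ or another countable set. They contain all finite sets and may be improper. A set outside an ideal $I$ is *$I$-positive*.

Let $W\subseteq W'$ be a ccc extension, and let $I\in W$ and $J\in W'$ be ideals. Say that $I$ *controls* $J$ if for every $J$-positive $A\in W'$ there is a countable family $\mathcal B\in W$ of $I$-positive sets such that, for all $B\in W$,
$$\big(B\cap C\notin I\text{ for all }C\in\mathcal B\big)\ \Longrightarrow\ B\cap A\notin J .$$
Control is transitive along ccc extensions. Indeed, take the union of the families for the members of the intermediate family, and cover it by a countable ground model family of positive sets.

Let $d$ be a Hechler real over $W$, and put $\nu(n)=|\operatorname{ran}(d)\cap n|$. For an ideal $I\in W$, let $I[d]$ consist of all subsets in $W[d]$ of the sets
$$C(\rho,F)=\{k:\rho(k)\le\nu(F(k))\},$$
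where $\rho,F\in\omega^\omega\cap W$ and $\{k:\rho(k)\le m\}\in I$ for every $m$.

**Lemma 4.1.**

(a) $I[d]$ is a P-ideal containing $I$.

(b) If $I$ is a P-ideal, then $I[d]$ is generated by $I$.

(c) $I$ controls $I[d]$.

*Proof.* (a) Setting $\rho$ to $0$ on a member of $I$ adds that member to $C(\rho,F)$. So $I[d]$ contains $I$ and is closed under finite changes. By the ccc, it remains to bound the sets given by a sequence $(\rho_i,F_i)_{i\in\omega}\in W$. Put
$$\rho(k)=\min_i\max\{\rho_i(k),i\},\qquad F(k)=\max\{k,F_0(k),\dots,F_k(k)\}.$$
Then $\{k:\rho(k)\le m\}=\bigcup_{i\le m}\{k:\rho_i(k)\le m\}\in I$, and $C(\rho_i,F_i)\subseteq^*C(\rho,F)$ for all $i$.

(b) Given $\rho$ and $F$, take $D\in I$ such that $\rho$ is finite-to-one outside $D$. Since $d$ dominates $W$, we have $d(\rho(k)-1)\ge F(k)$ for almost all $k\notin D$. For these $k$, $\nu(F(k))<\rho(k)$. Hence $C(\rho,F)\subseteq^*D$.

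(c) Fix a name $\dot A$. For a stem $t$, let
$$B_t=\{k:\text{no condition with stem }t\text{ forces }k\notin\dot A\}.$$
For $m\ge|t|$, let $O(t,m,j)$ be the set of stems $t'\supseteq t$ of length $\le m$ all of whose new entries are $\ge j$. Put
$$E(t,m,j)=\bigcup\{B_{t'}:t'\in O(t,m,j)\}.$$
Let $\mathcal B$ be the countable family of those sets $E(t,m,j)$ that are $I$-positive.

Suppose $B\in W$ meets each member of $\mathcal B$ in an $I$-positive set, and $p=(s,f)$ forces $B\cap\dot A\subseteq C(\rho,F)$. It suffices to find an extension of $p$ forcing $\dot A\in I[d]$.

For $m\ge|s|$, let $T_m$ be the set of stems of length $\le m$ of extensions of $p$. We use the following compactness property.

(C) For any numbers $j(t)$, $t\in T_m$, finitely many of the sets $O(t,m,j(t))$ cover $T_m$.

Indeed, use the finitely many $t\in T_m$ with $t(i)<j(t{\restriction}i)$ for all $|s|\le i<|t|$. Each stem in $T_m$ is covered through its longest initial segment of this kind.

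Let $t\in T_m$ and $k\in B\cap B_t$. The condition $(t,\max\{f,F(k)\})$ extends $p$, forces $\nu(F(k))\le|t|$, and does not force $k\notin\dot A$. Thus $\rho(k)\le m$.

If $j\ge f(i)$ for all $i<m$, then $O(t,m,j)\subseteq T_m$. Hence $B\cap E(t,m,j)\in I$, and so $E(t,m,j)\in I$ by the choice of $B$. By (C),
$$D_m:=(m+1)\cup\bigcup_{t\in T_m}B_t\in I .$$

Fix $m\ge|s|$ and $k\notin D_m$. For each $t\in T_m$ choose $f_t$ with $(t,f_t)\Vdash k\notin\dot A$. Apply (C) with numbers $j(t)$ exceeding $f_t(i)$ for all $i<m$. Let $f_{m,k}$ be the maximum of the finitely many $f_t$ so obtained. Then $p$ forces
$$\big(d(i)\ge f_{m,k}(i)\text{ for all }i\ge m\big)\ \Longrightarrow\ k\notin\dot A,\tag{2}$$
because the premise puts one of these conditions $(t,f_t)$ into the generic filter.

Choose $F'\in W$ with $F'(i)\ge i$ and $F'(i)\ge f_{m,k}(i')$ whenever $m,k,i'\le i$ and $f_{m,k}$ is defined. Let $\rho'(k)=\min\{m\ge|s|:k\in D_m\}$. We show that $(s,\max\{f,F'\})$ forces $\dot A\subseteq^*C(\rho',F')$.

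Work in an extension by a generic filter containing this condition. Let $k\in A$ be so large that $m:=\nu(F'(k))\ge|s|$. Then $d(m)\ge F'(k)$. Suppose $k\notin D_m$, so that $m<k$. For $m\le i\le k$ we have $d(i)\ge F'(k)\ge f_{m,k}(i)$. For $i>k$ we have $d(i)\ge F'(i)\ge f_{m,k}(i)$. This contradicts (2). So $\rho'(k)\le m$, as required. ∎

**Lemma 4.2.** Let $W[G_\lambda]$, $\lambda\ge1$, be obtained by a finite support iteration of Hechler forcing, with first generic real $d$. Every ideal $I\in W$ controls the ideal $J_\lambda$ generated by $I[d]$ in $W[G_\lambda]$.

*Proof.* We use induction on $\lambda$. The case $\lambda=1$ is Lemma 4.1(c). By Lemma 4.1(a) and the ccc, each $J_\lambda$ is a P-ideal. So $J_\lambda$ controls $J_{\lambda+1}$ by (b) and (c), and transitivity gives the successor step. No new reals appear at limits of uncountable cofinality.

Let $\lambda=\sup_n\lambda_n$ with $1\le\lambda_n<\lambda$, and let $A=\dot A^{G_\lambda}\notin J_\lambda$. In $W[G_{\lambda_n}]$, let $A_n$ be the set of $k$ that some condition of the quotient forces into $\dot A$. Since $A_n\supseteq A$, we have $A_n\notin J_{\lambda_n}$. By induction and the ccc, one countable family $\mathcal B\in W$ works for all the $A_n$.

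Let $B\in W$ meet every member of $\mathcal B$ in an $I$-positive set. Suppose $B\cap A\subseteq C\in I[d]$. This inclusion is forced by a condition in $G_\lambda$, whose support is contained in some $\lambda_n$. Then $B\cap A_n\subseteq C$, contrary to the choice of $\mathcal B$. ∎

For $K\subseteq2^\omega$, write $K{\restriction}k=\{y{\restriction}k:y\in K\}$.

**Lemma 4.3.** In the setting of Lemma 4.2, let $X\in W$ be a subset of $2^\omega$, and let $x\in2^\omega\cap W[G_\lambda]$. Then one of the following holds.

(i) There is a countable $Q\subseteq2^\omega\setminus X$ in $W$ such that $x$ belongs to every open set coded in $W$ that contains $Q$.

(ii) In $W$ there is a sequence of compact sets $K_m\subseteq X$ such that, for every $g\in\omega^\omega\cap W$, we have $x{\restriction}g(m)\in K_m{\restriction}g(m)$ for almost all $m$.

*Proof.* For $B\subseteq2^{<\omega}$, let $\operatorname{acc}(B)$ be the compact set of those $y\in2^\omega$ each of whose initial segments has an extension in $B$. In $W$, let $I$ be the ideal $\{B:\operatorname{acc}(B)\subseteq X\}$. Let $A=\{x{\restriction}k:k\in\omega\}$.

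Suppose $A\notin J_\lambda$, and let $\mathcal B$ be given by Lemma 4.2. In $W$, choose $q_C\in\operatorname{acc}(C)\setminus X$ for each $C\in\mathcal B$, and let $Q$ be the set of these points. For an open $O\supseteq Q$, let $B$ be the set of strings whose basic open sets lie in $O$. Then $q_C\in\operatorname{acc}(B\cap C)$ for all $C\in\mathcal B$. So $B\cap A\notin J_\lambda$, and in particular $x\in O$. This is (i).

Otherwise $A\subseteq C(\rho,F)$ for some $\rho,F\in W$ as in the definition of $I[d]$. Put $D_m=\{\sigma:\rho(\sigma)\le m\}$ and $K_m=\operatorname{acc}(D_m)$. Let $g\in W$. By König's lemma there is $h\ge g$ in $W$ such that every $\sigma\in D_m$ of length $h(m)$ has $\sigma{\restriction}g(m)\in K_m{\restriction}g(m)$. For almost all $m$, we have $d(m)\ge F(\sigma)$ for all $\sigma$ of length $h(m)$. For these $m$,
$$\rho(x{\restriction}h(m))\le\nu\big(F(x{\restriction}h(m))\big)\le m,$$
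so $x{\restriction}h(m)\in D_m$. This gives (ii). ∎

### 4.2. Proof of Theorem B

The equalities $\mathfrak b=\mathfrak c=\kappa$ are standard. The assumption on $\kappa$ implies that $\kappa>\aleph_1$ and that each intermediate model has fewer than $\kappa$ reals. We work in the final model.

First assume $X\subseteq2^\omega$. Fix increasing open covers $(O^n_k)_k$ of $X\times Y$, for $n\in\omega$.

Let $\mathbf K=(K_n)$ be a sequence of compact subsets of $X$. Let $Y^n_k$ be the union of all open $P\subseteq Y$ with
$$\{x\in X:x{\restriction}k\in K_n{\restriction}k\}\times P\subseteq O^n_k .$$
By compactness of $K_n$, the sets $Y^n_k$ form an increasing open cover of $Y$ for each $n$. Choose $g_{\mathbf K}$ witnessing the given covering property of $Y$ for these covers.

Since $X$ is Hurewicz, each countable set disjoint from $X$ is contained in a $G_\delta$ set disjoint from $X$ [12, Theorem 5.7]. We can find $\alpha<\kappa$ of cofinality $\omega_1$ such that $W=V[G_\alpha]$ has the following properties.

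1. $X\cap W\in W$.
2. Each countable set $Q\subseteq 2^\omega\setminus X$ in $W$ is contained in a $G_\delta$ set coded in $W$ and disjoint from $X$.
3. Each compact set coded in $W$ that is not contained in $X$ has a point in $W\setminus X$.
4. If $\mathbf K$ is a sequence of compact subsets of $X$ coded in $W$, then $g_{\mathbf K}\in W$.

To get $\alpha$, close off in $\omega_1$ steps under the witnesses for 2–4. For 1, also close off under the supports of maximal antichains deciding whether a given nice name for a real belongs to $\dot X$.

The final model is a finite support Hechler extension of $W$. Apply Lemma 4.3 to $X\cap W$ and a point $x\in X$. Alternative (i) is excluded by property 2. So (ii) holds, and by property 3 the compact sets remain subsets of $X$ in the final model. By taking unions, one sequence $\mathbf K$ coded in $W$ works for any given finite subset of $X$.

Let $g$ dominate $\omega^\omega\cap W$. Given finitely many points $(x_i,y_i)\in X\times Y$, take $\mathbf K$ working for all the $x_i$. By property 4, for almost all $n$ we have both $g_{\mathbf K}(n)\le g(n)$ and $x_i{\restriction}g_{\mathbf K}(n)\in K_n{\restriction}g_{\mathbf K}(n)$. Therefore, for each $i$,
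$$\{n:y_i\in Y^n_{g_{\mathbf K}(n)}\}\subseteq^*\{n:(x_i,y_i)\in O^n_{g(n)}\}.$$
So $g$ witnesses for $X\times Y$ whichever of the three properties $Y$ was assumed to have.

Now let $X$ be any Hurewicz space with $X\times Y$ Lindelöf. We reduce to the first case, as in [17]. Partition $\omega$ into infinite sets $S_n$, and refine the $n$-th cover to a cover by open rectangles $P_i\times R_i$, $i\in S_n$. The map
$$x\mapsto\big\{a\subseteq\omega:a\supseteq\{i:x\in P_i\}\big\}$$
is compact-valued and upper semicontinuous. So the union $X'\subseteq\mathcal P(\omega)$ of its values is Hurewicz. For each $n$, the sets $\{a:i\in a\}\times R_i$, $i\in S_n$, cover $X'\times Y$. Finite sets of indices witnessing the covering property for $X'\times Y$ also witness it for $X\times Y$. ∎

## 5. Proof of Theorem C

We combine the tower construction of [17] with the doubling device of [20].

Assume CH. By Canjar [8], there is a P-point $Y$ whose Mathias forcing adds no dominating real. By [9], such a filter is a Menger subspace of $\mathcal P(\omega)$.

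Choose a $\subseteq^*$-decreasing base $(y_\alpha)_{\alpha<\omega_1}$ of $Y$ with $y_{\alpha+1}\subseteq y_\alpha$ and $y_\alpha\setminus y_{\alpha+1}$ infinite. Since $Y$ is nonmeager, the increasing enumerations of the $y_\alpha$ are unbounded. Choose infinite sets $a_\alpha\subseteq y_\alpha\setminus y_{\alpha+1}$ whose enumerations form a dominating family.

Write $a\uplus b=2a\cup(2b+1)$, and let $x_\alpha=y_\alpha\uplus(y_\alpha\setminus a_\alpha)$. The sets $x_\alpha$ form an unbounded tower of length $\mathfrak b$. The union of such a tower with the finite sets is productively Hurewicz [16, Theorem 6.5]. So $X=\{x_\alpha:\alpha<\omega_1\}\cup[\omega]^{<\omega}$ is productively Hurewicz.

Consider the continuous map $(x,y)\mapsto x\mathbin\triangle(y\uplus y)$ on $X\times Y$. Its values are infinite sets. For finite $x$ this is clear, and for $x=x_\alpha$ it holds because $y$ cannot be almost equal to both $y_\alpha$ and $y_\alpha\setminus a_\alpha$. The map sends $(x_\alpha,y_\alpha)$ to $2a_\alpha+1$. Thus $X\times Y$ has a dominating continuous image in $[\omega]^\omega$, and is not Menger. ∎
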